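# Selection of the final state in collisions of many localized patterns in a nonvariational Swift–Hohenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak nonvariational term makes asymmetric localized structures (LSs) of the cubic-quintic Swift–Hohenberg equation drift and collide. Raja, van Kan, Foster and Knobloch simulated collisions of two LSs and described them by a model with three fitted parameters. We determine the outcome analytically, for any number of linearly stable LSs and sufficiently small symmetry breaking $\epsilon$. The LSs obey a reduced model with no adjustable parameter. Although its forces oscillate, the model satisfies a maximum principle: to leading order, no force ever exceeds its final value. We deduce that no wavelength is created or lost and that, generically, the solution of the full equation converges to a sum of traveling bound states. Their composition and speeds follow from a convex hull, and their spacings from an explicit log-periodic law. A cluster of $n$ LSs has at least of order $|\log\epsilon|^{n-1}$ stable bound states, yet the same one is reached from all well-separated initial positions, whatever the order of the collisions. Finally, we obtain the threshold at which a collision pushes an LS over a nearby saddle-node. This can happen even when the same pair, prepared at its equilibrium distance, stays bound forever.

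## I. Introduction

Many driven dissipative systems, binary fluid convection among them, support patches of pattern embedded in a uniform background. In the bistable Swift–Hohenberg equation such localized structures (LSs) lie on snaking branches, and many are stable at the same parameter values [1,2]. We study the equation introduced by Houghton and Knobloch [3],

$$\partial_tu=ru-(1+\partial_x^2)^2u+b_3u^3-u^5+\epsilon(\partial_xu)^2,\tag{1}$$

on the real line, with $r<0$. It is a gradient flow when $\epsilon=0$. When $\epsilon>0$ asymmetric LSs drift [3,4].

Raja et al. [5] found numerically that two colliding LSs either form a bound state or gain or lose extrema. They reproduced the first type of collision with two ordinary differential equations, fitting two amplitudes and a phase to each simulation. They expected the largest equilibrium distance of this model to be selected. They also proposed that the outcome is governed by the availability of a stable bound state, rather than by the Maxwell point, while noting some exceptions.

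Equations of motion for interacting tails go back at least to [6,7], and were justified in general settings by Ei [8] and by Zelik and Mielke [9]. The local stability of multi-pulse states [10] and the motion of two distant approaching [11] or separating [12] pulses are also understood. These results do not say which bound state a sequence of collisions produces. With oscillatory tails there are many candidates, and one might expect the answer to depend on the history. Our main result, Theorem 1, shows that it does not. The reduction techniques we use are of the standard type developed in [8–10]. What is new, to our knowledge, is this global selection theorem and the threshold in Theorem 2.

Section II collects properties of isolated LSs, and section III states the main result. We derive the reduced model in section IV, construct bound states in section V, and prove the selection rule in section VI. Section VII treats collisions near a saddle-node, and section VIII discusses the scope of the results.

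## II. Isolated structures, forces and loads

### A. Profiles and tails

Let $f(u)=b_3u^3-u^5$ and

$$\mathcal L_w=r-(1+\partial_x^2)^2+f'(w),\qquad E(u)=\mathcal L_0u+f(u),\qquad X(u)=E(u)+\epsilon u_x^2 .$$

Equation (1) reads $u_t=X(u)$. It is locally well posed in $H^2(\mathbb R)$. Solutions are smooth for $t>0$ and persist while their $H^2$ norm is bounded [13]. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. The letters $C$ and $\kappa$ denote large and small positive constants, independent of $\epsilon$, time and the positions of the LSs.

An LS is a nonzero solution $U\in H^4$ of $E(U)=0$. We call it *stable* if $\mathcal L_U\le0$ and $\ker\mathcal L_U$ is spanned by $U'$. Stable even and odd LSs are found numerically on the snaking branches [2,5], and we take them as given. Each has a *mass* and a *driving force*,

$$M=\int U'^2dx,\qquad P=-\int U'^3dx,$$

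and $\epsilon P/M$ is its known leading-order drift velocity [4,5].

The spatial eigenvalues of $u=0$ are $\pm\nu,\pm\bar\nu$, where $\nu=\alpha+i\beta$, $\alpha,\beta>0$ and $1+\nu^2=i\sqrt{-r}$. Since $f$ vanishes to third order, $U$ and any $Z\in\ker\mathcal L_U$ satisfy

$$U=\operatorname{Re}(A^\pm e^{\mp\nu x})+O(e^{-3\alpha|x|}),\qquad Z=\operatorname{Re}(\zeta^\pm e^{\mp\nu x})+O(e^{-3\alpha|x|})\tag{2}$$

as $x\to\pm\infty$, together with their derivatives. No nonzero solution decays faster than $e^{-\alpha|x|}$. Hence $A^\pm\neq0$, and the real-linear map $Z\mapsto\zeta^+$ is injective.

### B. Forces

Fix stable LSs $U_1,\dots,U_N$ at the same $r$. For positions $x_1<\dots<x_N$ put

$$w_j=U_j(\cdot-x_j),\qquad w=\sum_jw_j,\qquad d_k=x_{k+1}-x_k,\qquad \delta=\max_ke^{-\alpha d_k}.$$

The repulsive force between neighbors will turn out to be

$$F_k(d)=K_ke^{-\alpha d}\cos(\beta d-\phi_k),\qquad K_ke^{i\phi_k}=2\nu^2(1+\nu^2)A_k^+A_{k+1}^-,\tag{3}$$

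with $K_k>0$. We set $F_0=F_N=0$.

For $s>0$ let $\ell_k(s)$ be the **largest** root of $F_k(d)=s$, so that $F_k<s$ beyond it. With $q=e^{-2\pi\alpha/\beta}$ we have $F_k(d+2\pi/\beta)=qF_k(d)$. Since $\ell_k$ is decreasing, it follows that

$$\ell_k(qs)=\ell_k(s)+2\pi/\beta,\qquad |\ell_k(s)-\alpha^{-1}\log(1/s)|\le C.\tag{4}$$

The function $\ell_k$ jumps at the local maximum values of $F_k$, which form a geometric sequence $s_kq^n$, $n\in\mathbb Z$.

### C. Loads and clusters

Let $m_k=\sum_{j\le k}M_j$ and $S_k=\sum_{j\le k}P_j$ for $0\le k\le N$. Let $\hat S_k$ be the height at $m_k$ of the lower convex hull of the points $(m_k,S_k)$. Define *loads* and *velocities* by

$$\Lambda_k=S_k-\hat S_k\ge0,\qquad V_j=(\hat S_j-\hat S_{j-1})/M_j .$$

Then

$$P_j=M_jV_j+\Lambda_j-\Lambda_{j-1},\qquad V_1\le\dots\le V_N,\qquad\Lambda_0=\Lambda_N=0.\tag{5}$$

This construction is borrowed from the theory of sticky particles [14].

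We call $k$ a *bond* if $\Lambda_k>0$. A *cluster* $I$ is a maximal run of LSs joined by bonds, possibly a single LS. On a cluster, $V_j$ equals $V_I=\sum_IP_j/\sum_IM_j$.

We call $\epsilon$ *$\eta$-regular* if $|\log(\epsilon\Lambda_k/s_kq^n)|\ge\eta$ for every bond $k$ and every $n$. The excluded values have density at most $(N-1)\eta\beta/(\pi\alpha)$ on the $\log\epsilon$ axis.

Put $Q_k(d)=\Lambda_k-F_k(d)/\epsilon$ and, for a bond, $\ell_k^\epsilon=\ell_k(\epsilon\Lambda_k)$. For $\eta$-regular $\epsilon$,

$$Q_k'(d)\ge\kappa\ \text{ if }|d-\ell_k^\epsilon|\le\kappa,\qquad Q_k(d)\ge\kappa\min(d-\ell_k^\epsilon,1)\ \text{ if }d\ge\ell_k^\epsilon,\tag{6}$$

with $\kappa$ depending on $\eta$. Indeed, the last crossing of a level that is not a local maximum value is transversal. The bounds are uniform because the regular values form a compact set modulo $\epsilon\to q\epsilon$.

## III. Collisions of localized structures

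**Theorem 1.** *Let $U_1,\dots,U_N$ be stable LSs and let $\eta>0$. There are $\epsilon_0,\rho_0,B>0$ with the following property. Suppose that $0<\epsilon<\epsilon_0$ and that $u(\cdot,0)$ lies within $\rho_0$ in $H^2$ of a sum $w$ with all $d_k\ge\alpha^{-1}\log(1/\epsilon)+B$.*

*(a) The solution is global, and there are positions $x_j(t)$ such that for all $t\ge0$*

$$\|u-w\|_{H^2}\le C(\rho_0e^{-\kappa t}+\epsilon),\qquad F_k(d_k(t))\le\epsilon(\Lambda_k+\eta).$$

*For large $t$, every bond satisfies $|d_k-\alpha^{-1}\log(1/\epsilon)|\le C$, and $|x_j/t-\epsilon V_j|\le\eta\epsilon$ for every $j$.*

*(b) Suppose also that $\epsilon$ is $\eta$-regular and that different clusters have different $V_I$. Then there are traveling waves $\Phi_I(x-c_It)$ of (1), independent of the initial condition, and shifts $\xi_I^\infty$, such that*

$$\Big\|u(\cdot,t)-\sum_I\Phi_I(\cdot-c_It-\xi_I^\infty)\Big\|_{H^2}\to0$$

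*exponentially as $t\to\infty$. Up to $O(\epsilon)$ in $H^2$, $\Phi_I$ is a sum of translates of the $U_j$, $j\in I$. Its speed and spacings are*

$$c_I=\epsilon\,\frac{\sum_IP_j}{\sum_IM_j}+O(\epsilon^2|\log\epsilon|),\qquad d_k=\ell_k(\epsilon\Lambda_k)+O(\epsilon|\log\epsilon|).\tag{7}$$

*(c) The $n$ members of any cluster, in the same order, form at least $(\kappa|\log\epsilon|)^{n-1}$ distinct traveling bound states, each asymptotically stable up to translation.*

The initial distances have no upper bound, so every possible order of collisions is covered. The Maxwell point does not enter. By (4), multiplying $\epsilon$ by $q$ lengthens every bond by one tail wavelength.

The four scenarios of [5] have $N=2$ and $P_1/M_1>P_2/M_2$. There is then a single cluster, with load

$$\Lambda_1=\frac{M_2P_1-M_1P_2}{M_1+M_2}.\tag{8}$$

As a many-body example, let one LS with $P_1>0$ run into $N-1$ symmetric ones. It collects them all into a train of speed $\epsilon P_1/m_N$ to leading order, with loads $\Lambda_k=P_1(1-m_k/m_N)$.

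## IV. Reduced model of interacting localized structures

### A. The force between neighbors

**Lemma 1.** *Let $Z\in\ker\mathcal L_{U_j}$ and $Z_j=Z(\cdot-x_j)$. For small $\delta$ we have $\|E(w)\|+\|\mathcal L_wZ_j\|\le C\delta$ and*

$$\langle E(w),Z_j\rangle=-2\operatorname{Re}\Big[\nu(1+\nu^2)\big(\zeta^+A^-_{j+1}e^{-\nu d_j}+\zeta^-A^+_{j-1}e^{-\nu d_{j-1}}\big)\Big]+O(\delta^2|\log\delta|),\tag{9}$$

*where terms for missing neighbors are omitted. In particular,*

$$\langle E(w),w_j'\rangle=F_j(d_j)-F_{j-1}(d_{j-1})+O(\delta^2|\log\delta|).\tag{10}$$

*These estimates may be differentiated with respect to the positions.*

*Proof.* Let $\omega_i=e^{-\alpha|x-x_i|}$. For $i\ne l$ we have $\omega_i\omega_l\le\delta$ and $\int\omega_i\omega_l\le C\delta|\log\delta|$. Consider

$$E(w)=f(w)-\sum_if(w_i),\qquad \mathcal L_wZ_j=[f'(w)-f'(w_j)]Z_j .$$

Every monomial here has at least three factors, not all from the same LS. Both functions are therefore bounded by $C\delta\sum_i\omega_i$, which gives the first claim.

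Let $\Omega_j$ be the interval of points whose nearest center is $x_j$. Outside $\Omega_j$ we have $|E(w)Z_j|\le C\delta\sum_{i\ne j}\omega_i\omega_j$, which contributes $O(\delta^2|\log\delta|)$. Inside, put $h=w-w_j$. Then $E(w)=\mathcal L_{w_j}h+O(\omega_jh^2)$, and the remainder again contributes $O(\delta^2|\log\delta|)$.

Since $\mathcal L_{w_j}Z_j=0$, the integral $\int_{\Omega_j}Z_j\mathcal L_{w_j}h$ is the difference between the endpoint values of $\mathcal B(Z_j,h)$, where

$$\mathcal B(Z,h)=-2(Zh'-Z'h)-(Zh'''-Z'h''+Z''h'-Z'''h).$$

At a finite endpoint, $Z_j$ and $h$ are $O(\delta^{1/2})$. They differ by $O(\delta^{3/2})$ from the linear tails (2) of $Z_j$ and of the adjacent LS, so these tails give $\mathcal B$ up to $O(\delta^2)$.

On two solutions of $\mathcal L_0u=0$ the form $\mathcal B$ is independent of $x$. It thus vanishes on a pair of exponentials unless their exponents sum to zero, while

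$$\mathcal B(e^{-\lambda x},e^{\lambda x})=-4\lambda(1+\lambda^2).$$

This gives (9). For $Z=U_j'$ we have $\zeta^\pm=\mp\nu A_j^\pm$, which gives (10). Finally, if the endpoints of $\Omega_j$ are held fixed, differentiation in the positions only replaces profiles by their derivatives, which obey the same bounds. ∎

### B. Equations of motion

For small $\delta$,

$$-\langle\mathcal L_wv,v\rangle\ge\kappa\|v\|_{H^2}^2\qquad\text{if }v\perp w_1',\dots,w_N'.\tag{11}$$

To see this, note that the essential spectrum of $\mathcal L_{w_j}$ is $(-\infty,r]$. Stability and Gårding's inequality therefore give $-\langle\mathcal L_{w_j}g,g\rangle\ge\kappa\|g\|^2_{H^2}-C\langle g,w_j'\rangle^2$ for all $g\in H^2$. Let $d_{\min}=\min d_k$. Choose cutoffs with $\sum\chi_j^2=1$, with $\chi_j=1$ within $d_{\min}/3$ of $x_j$, and with derivatives $O(1/d_{\min})$. As $\delta\to0$,

$$\langle\mathcal L_wv,v\rangle=\sum_j\langle\mathcal L_{w_j}\chi_jv,\chi_jv\rangle+o(1)\|v\|^2_{H^2},\qquad\langle\chi_jv,w_j'\rangle=o(1)\|v\|.$$

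Summing the single-LS inequalities proves (11). It follows also that $\|\mathcal L_wv\|\ge\kappa\|v\|_{H^2}$ for such $v$.

By the implicit function theorem, a function $u$ close to a well-separated sum can be written as $u=w+v$ with $v\perp w_j'$ for all $j$. The positions are locally unique and depend smoothly on $u$.

**Lemma 2.** *Let $\sigma$ be small. As long as $\epsilon+\delta\le\sigma$ and $\|v\|_{H^2}$ is small, a solution of (1) satisfies*

$$\|v(t)\|_{H^2}\le C\big(e^{-\kappa t}\|v(0)\|_{H^2}+\sigma\big),\tag{12}$$

$$M_j\dot x_j=\epsilon P_j+F_{j-1}(d_{j-1})-F_j(d_j)+O\big(\sigma^2|\log\sigma|+\|v\|_{H^2}^2\big).\tag{13}$$

*Proof.* We have

$$v_t=\sum_i\dot x_iw_i'+\mathcal L_wv+R,\qquad R=E(w)+\epsilon w_x^2+O\big(\epsilon\|v\|_{H^2}+\|v\|_{H^2}^2\big)$$

in $L^2$. Differentiating the orthogonality conditions gives

$$\sum_i\dot x_i\langle w_i',w_j'\rangle-\dot x_j\langle v,w_j''\rangle=-\langle v,\mathcal L_ww_j'\rangle-\langle R,w_j'\rangle .$$

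The matrix on the left is $\operatorname{diag}(M_j)+O(\sigma|\log\sigma|+\|v\|)$. Hence $|\dot x|\le C(\sigma+\|v\|^2_{H^2})$. Equation (13) follows from Lemma 1 and $\langle w_x^2,w_j'\rangle=-P_j+O(\delta|\log\delta|)$.

By (11), $\mathcal E=-\langle\mathcal L_wv,v\rangle$ is comparable to $\|v\|^2_{H^2}$. Moreover,

$$\begin{aligned}\dot{\mathcal E}&=-2\langle\mathcal L_wv,v_t\rangle-\langle f''(w)w_tv,v\rangle\\&\le-\|\mathcal L_wv\|^2+C\big(|\dot x|^2+\|R\|^2+|\dot x|\|v\|^2\big)\le-\kappa\mathcal E+C\sigma^2 .\end{aligned}\tag{14}$$

This proves (12). ∎

### C. Comparison with the fitted model

Take $N=2$ and place the origin of each profile at the extremum tracked in [5]. Then (13) is the model of that paper, with its three fitted parameters given by

$$g_1=-K_1/M_1,\qquad g_2=K_1/M_2,\qquad\phi=\phi_1,$$

up to the symmetry $(g_1,g_2,\phi)\to(-g_1,-g_2,\phi+\pi)$. Thus $g_1$ and $g_2$ have opposite signs, and $U_1\to-U_1$ reverses both at fixed $\phi$. The values of $(g_1,g_2,\phi)$ reported in [5] show both features. They are $(0.354,-0.518,-1.04)$ in scenario B and, at a somewhat different $r$, $(-0.438,0.559,-1.01)$ in the flipped scenario C.

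## V. Bound states: existence and stability

### A. Existence

Consider one cluster, relabeled $1,\dots,n$, with velocity $V$. Fix $\kappa_*>0$. We call spacings $d_k^\circ$ *admissible* if

$$F_k(d_k^\circ)=\epsilon\Lambda_k,\qquad F_k'(d_k^\circ)\le-\kappa_*e^{-\alpha d_k^\circ},\qquad\kappa_*\epsilon\le e^{-\alpha d_k^\circ}\le\epsilon^{2/3}.\tag{15}$$

In this section $\sigma=\epsilon+\max_ke^{-\alpha d_k^\circ}$, with $\sigma=\epsilon$ if $n=1$. Note that $\sigma^2|\log\sigma|=o(\epsilon)$.

**Lemma 3.** *For admissible spacings and small $\epsilon$ there is a solution $\Phi=w+\Psi$ of $X(\Phi)+c\Phi'=0$ with*

$$\|\Psi\|_{H^4}\le C\sigma,\qquad |c-\epsilon V|+\epsilon|d_k-d_k^\circ|\le C\sigma^2|\log\sigma|.$$

*Proof.* Let $|c-\epsilon V|\le\epsilon$ and $|d_k-d_k^\circ|\le\kappa$, with $\kappa$ small enough that $F_k'\le-\kappa\epsilon$ on these intervals. Let $\Pi$ be the orthogonal projection off the span of the $w_j'$. By (11) and elliptic regularity, $\Pi\mathcal L_w$ has a uniformly bounded inverse from $L^2$ to $H^4$ on the range of $\Pi$.

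The other terms of the equation $\Pi[X(w+\Psi)+c(w+\Psi)']=0$ are $O(\sigma)$, with Lipschitz constant $O(\sigma)$, for $\|\Psi\|_{H^4}\le C\sigma$. The contraction principle gives a solution $\Psi=\Pi\Psi$ that is continuous in $(d,c)$. By Lemma 1 the remaining equations are

$$F_j-F_{j-1}-\epsilon P_j+cM_j=\varrho_j(d,c),\qquad j=1,\dots,n,$$

with continuous $\varrho_j=O(\sigma^2|\log\sigma|)$. By (5) they are equivalent to

$$c=\epsilon V+\frac1{m_n}\sum_{j\le n}\varrho_j,\qquad F_k(d_k)=\epsilon\Lambda_k+\sum_{j\le k}\varrho_j-\frac{m_k}{m_n}\sum_{j\le n}\varrho_j .$$

After inverting each $F_k$ on its interval, Brouwer's theorem gives a solution with the stated bounds. ∎

Since $c$ is small, $u=0$ remains hyperbolic in the comoving frame. Hence $\Phi$ and its derivatives decay at least as fast as $e^{-\alpha|x|/2}$.

### B. Stability

For each cluster $I$ choose a wave from Lemma 3, with positions $x_j^*$, correction $\Psi_I$ and speed $c_I$. Let $\sigma$ be the largest of the associated values. Write arbitrary positions as

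$$x_j=\xi_I+x_j^*+y_j\quad(j\in I),\qquad\sum_{j\in I}M_jy_j=0,$$

and put $W_I=\sum_{j\in I}w_j+\Psi_I(\cdot-\xi_I)$ and $W=\sum_IW_I$.

As before, we decompose $u=W+z$ with $z\perp w_j'$. The positions in this decomposition differ from those of section IV by $O(\sigma)$. Let $D$ be the least distance between clusters and let $\vartheta=C_\epsilon e^{-\alpha D/4}$, where $C_\epsilon$ may depend on $\epsilon$. For a single cluster $\vartheta=0$.

**Lemma 4.** *There is $\kappa_0>0$ such that the following holds for any fixed $C_0$ and small $\epsilon$. While $|y|\le\kappa_0\epsilon/\sigma$ and $\delta+\|z\|_{H^2}\le C_0\sigma$, the quantity $\mathcal V=\sum M_jy_j^2-\langle\mathcal L_wz,z\rangle$ satisfies*

$$\dot{\mathcal V}\le-\kappa\epsilon\mathcal V+C\vartheta^2/\epsilon,\qquad|\dot x_j-c_I|\le C(\mathcal V^{1/2}+\vartheta)\quad(j\in I).\tag{16}$$

*Proof.* Put $e_j=\dot x_j-c_I$, $T_j=-\partial W/\partial x_j=w_j'+O(\sigma)$ and $\mathcal R_I=X(W_I)+c_IW_I'$. Products of terms from different clusters are $O(\vartheta)$. Hence, in $L^2$,

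$$z_t=\sum_je_jT_j+\sum_I\mathcal R_I+\mathcal L_wz+O(\sigma\|z\|_{H^2}+\vartheta).\tag{17}$$

We first expand $\mathcal R_I$. Within one cluster, dropping its label,

$$\mathcal R=E(w)+\mathcal L_0\Psi+[f(w+\Psi)-f(w)]+\epsilon W'^2+cW' .$$

This vanishes at $y=0$, and its first two derivatives in $y$ are $O(\sigma)$ in $L^2$. Thus $\|\mathcal R\|\le C\sigma|y|$ and

$$\langle\mathcal R,w_j'\rangle=-\sum_iJ_{ji}y_i+O(\sigma|y|^2),\qquad J_{ji}=\langle\mathcal Aw_i',w_j'\rangle\big|_{y=0},$$

where $\mathcal A=\mathcal L_\Phi+(2\epsilon\Phi'+c)\partial_x$.

For $i\neq j$, replacing $\mathcal A$ by $\mathcal L_w$ costs $O(\sigma\int\omega_i\omega_j)$. Also $\langle\mathcal L_ww_i',w_j'\rangle=-\partial_{x_i}\langle E(w),w_j'\rangle$. The differentiated form of (10) therefore gives

$$J_{ji}=-\partial_{x_i}(F_j-F_{j-1})+O(\sigma^2|\log\sigma|).\tag{18}$$

Translation invariance gives $\mathcal A\Phi'=0$. Since $\|\mathcal A^\dagger w_j'\|\le C\sigma$, we get $\sum_iJ_{ji}=-\langle\Psi',\mathcal A^\dagger w_j'\rangle=O(\sigma^2)$. The leading terms in (18) sum to zero over all $i$, so (18) holds for $i=j$ too.

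Projecting (17) on $w_j'$ as in Lemma 2 now gives $|e|\le C(\sigma|y|+\sigma\|z\|_{H^2}+\vartheta)$. This proves the second part of (16). It then gives

$$M_je_j=F_{j-1}'(y_j-y_{j-1})-F_j'(y_{j+1}-y_j)+O\big(\sigma^2|\log\sigma||y|+\sigma|y|^2+\sigma\|z\|_{H^2}+\vartheta\big).$$

Here only bonds contribute, and the coefficients $F_k'\le-\kappa\epsilon$ are evaluated at the spacings of $\Phi_I$. Since $\sum_IM_jy_j=0$,

$$\frac12\frac d{dt}\sum M_jy_j^2=\sum M_jy_je_j .$$

The leading part of the right side is $\sum_{\rm bonds}F_k'(y_{k+1}-y_k)^2\le-\kappa\epsilon|y|^2$. For small $\kappa_0$ and $\epsilon$ this absorbs the first two error terms, leaving

$$\frac d{dt}\sum M_jy_j^2\le-\kappa\epsilon|y|^2+C|y|(\sigma\|z\|_{H^2}+\vartheta).$$

The calculation (14), applied to (17), gives

$$-\frac d{dt}\langle\mathcal L_wz,z\rangle\le-\kappa\|z\|_{H^2}^2+C(\sigma^2|y|^2+\vartheta^2).$$

Adding these inequalities and using Young's inequality with $\sigma^2=o(\epsilon)$ proves (16). ∎

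*Proof of Theorem 1(c).* With $\vartheta=0$, Lemma 4 shows that every wave of Lemma 3 is asymptotically stable up to translation. In the range $C\epsilon\le e^{-\alpha d}\le\epsilon^{2/3}$, each period of $F_k$ contains a root satisfying (15). This range has length $(3\alpha)^{-1}|\log\epsilon|-O(1)$, and the $n-1$ spacings can be chosen independently. ∎

## VI. Selection of the final state

We now prove Theorem 1(a,b). Fix a small $\gamma>0$ depending on $\eta$, then take $B$ large, and finally take $\epsilon_0$ small.

### A. Initial relaxation

Up to a time $t_1=C|\log\epsilon|$, Lemma 2 applies with $\sigma=2\epsilon$. Indeed, it shows that the distances change by at most $C(\rho_0+\epsilon|\log\epsilon|)<1$, so the condition $\delta\le\epsilon$ persists.

After $t_1$ we have $\|v\|_{H^2}\le C\epsilon$ for as long as $\delta\le C\epsilon$. In the slow time $T=\epsilon t$, Eqs. (5) and (13) become

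$$\frac{dx_j}{dT}=V_j+\frac{Q_j-Q_{j-1}}{M_j}+O(\epsilon|\log\epsilon|),\tag{19}$$

where $Q_k=Q_k(d_k)$ and $Q_0=Q_N=0$. Consequently

$$\frac{dd_k}{dT}=V_{k+1}-V_k+(\Delta Q)_k+O(\epsilon|\log\epsilon|),\qquad(\Delta Q)_k=\frac{Q_{k+1}-Q_k}{M_{k+1}}-\frac{Q_k-Q_{k-1}}{M_k}.\tag{20}$$

### B. A maximum principle for the forces

The functions $Q_k$ are not monotone, so (20) is a forward-backward diffusion on the chain and does not preserve order between solutions. It nevertheless has an invariant region, as do other equations with nonmonotone flux [15]. The convex hull lets us place the boundary of this region just beyond the final state.

Let $\theta_k=m_k(m_N-m_k)$, so that $(\Delta\theta)_k=-(M_k+M_{k+1})$. We claim that

$$d_k(t)>\ell_k\big(\epsilon(\Lambda_k+\gamma\theta_k)\big)\qquad\text{for }1\le k<N\text{ and all }t\ge0.\tag{21}$$

By (4) this holds up to $t_1$ when $B$ is large. While it holds we have $\delta\le C\epsilon$, so (20) remains valid.

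Suppose equality first occurs at the index $k$. Since each $\ell_i$ is a *largest* root, at that time $Q_i\ge-\gamma\theta_i$ for every $i$, with equality for $i=k$. Therefore $(\Delta Q)_k\ge-\gamma(\Delta\theta)_k$. As $V_{k+1}\ge V_k$,

$$\frac{dd_k}{dT}\ge\gamma(M_k+M_{k+1})-C\epsilon|\log\epsilon|>0 .$$

This contradicts the arrival of $d_k$ at its barrier from above, and proves (21).

The solution is therefore global, and (12) holds with $\sigma=C\epsilon$. From (21) and (4),

$$Q_k\ge-C\gamma\ \text{ for every }k,\qquad|Q_k|\le C\gamma\ \text{ if }\Lambda_k=0,\tag{22}$$

with $C$ independent of $\gamma$. This proves the first two estimates in (a).

### C. Formation of clusters

Let $I=\{k_-+1,\dots,k_+\}$ be a cluster. Summing (19) with weights $M_j$ and using (22) at $k_\pm$ shows that its center of mass has slow velocity $V_I+O(\gamma)$.

If $I$ has more than one member, put

$$Y=\sum_{k_-<k<k_+}(m_k-m_{k_-})(m_{k_+}-m_k)\,(d_k-\ell_k^\epsilon).$$

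We insert (20) and sum by parts twice. The boundary terms are multiples of $Q_{k_\pm}$, so (22) gives

$$\frac{dY}{dT}=-\sum_{k_-<k<k_+}(M_k+M_{k+1})Q_k+O(\gamma)\le-\kappa\max_{k_-<k<k_+}Q_k+C\gamma.\tag{23}$$

By (4), $Q_k\ge\Lambda_k/2$ once $d_k-\ell_k^\epsilon$ exceeds a constant. Hence $Y$ decreases at a fixed rate whenever it exceeds a suitable constant, and it eventually stays below that constant. Each $d_k-\ell_k^\epsilon$ is bounded below by (21) and (4), so each is eventually bounded above as well. Together with the motion of the center of mass, this completes (a).

Now let $\epsilon$ be $\eta$-regular. By (6), the barrier in (21) is at least $\ell_k^\epsilon-C\gamma$. By (6) and (23), $dY/dT\le-\gamma$ whenever $Y\ge C_1\gamma$, provided $C_1$ is large and $\gamma$ is small. The same argument then yields

$$|d_k(t)-\ell_k^\epsilon|\le C\gamma\qquad\text{for every bond and all large }t,\tag{24}$$

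where $C$ depends on $\eta$ but not on $\gamma$.

### D. Convergence

By (4) and (6), the spacings $\ell_k^\epsilon$ are admissible, with $\sigma\le C\epsilon$. Let $\Phi_I$ be the corresponding waves from Lemma 3. They satisfy (7) and are chosen without reference to the initial condition.

The $V_I$ are distinct and increase from left to right. For small $\gamma$ the clusters therefore separate, with $D\ge\kappa\epsilon t$ for large $t$, and $\vartheta$ decays exponentially. By (12) and (24), the hypotheses of Lemma 4 hold for all large $t$ if $\gamma$ is small enough. Equation (16) shows that $y$, $z$ and $\dot\xi_I-c_I$ decay exponentially. Thus $\xi_I-c_It$ converges exponentially to a limit $\xi_I^\infty$, which proves (b). ∎

## VII. Collisions near a saddle-node

By Theorem 1, a sufficiently slow collision can alter an LS only near the edge of its stability range. We now find the threshold at a saddle-node. A related mechanism, involving monotone tails and a drift-Hopf point, was analyzed in a formally reduced system by Nishiura, Teramoto and Ueda [16].

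### A. The threshold

Let $N=2$ and $r=r_*+\epsilon\mu$, with $\mu$ in a bounded set. Profiles, operators and forces now refer to $r_*$. Assume that $U_2$ is stable and that the load (8) is positive. Assume that $\mathcal L_{U_1}\le0$ has kernel spanned by $U_1'$ and a unit vector $Z\perp U_1'$. Put

$$b=\tfrac12\int f''(U_1)Z^3dx,\qquad p_1=\langle U_1,Z\rangle,\qquad p_0=\langle U_1'^2,Z\rangle .$$

We assume the saddle-node is nondegenerate, so that $bp_1\ne0$, and choose the sign of $Z$ to make $b>0$.

We drop the bond index. By (9), the tail of $U_2$ forces the mode $Z$ through

$$G(d)=-2\operatorname{Re}\big[\nu(1+\nu^2)\zeta^+A_2^-e^{-\nu d}\big].$$

Write $u=w+aZ_1+v$ with $v\perp w_1',w_2',Z_1$.

**Theorem 2.** *Let $\epsilon$ be small and $\eta$-regular, and let $u(\cdot,0)=w$ with $d(0)\ge\ell^\epsilon$. Define*

$$\Gamma=p_0+p_1\mu+\epsilon^{-1}\max_{\ell^\epsilon\le d\le d(0)}G(d).$$

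*(a) If $\Gamma\le-\eta$, the pair binds intact: $\|u-w\|_{H^2}\le C\sqrt\epsilon$ for all $t$, and $|d-\ell^\epsilon|\le C\sqrt\epsilon$ for all large $t$.*

*(b) If $\Gamma\ge\eta$, then $U_1$ is pushed over the saddle-node: in finite time $a$ reaches a value $a_0>0$ independent of $\epsilon$.*

*Proof.* We work in the region $|a|\le a_0$, $d\ge\ell^\epsilon-1$, where $\delta\le C\epsilon$. Put $\sigma=\epsilon+a^2$. The proof of (11) applies with the extra orthogonality condition, and

$$v_t=\sum\dot x_jw_j'+a\dot x_1Z_1'-\dot aZ_1+\mathcal L_wv+E(w)+\epsilon(\mu w+w_x^2)+\tfrac12a^2f''(w)Z_1^2+R_1,$$

$$\|R_1\|\le C(|a|+\|v\|_{H^2})(\sigma+\|v\|_{H^2}).$$

As in Lemma 2, $|\dot x|+|\dot a|\le C(\sigma+\mathcal E)$ and $\dot{\mathcal E}\le-\kappa\mathcal E+C\sigma^2$. Also $|\dot\sigma|\le Ca_0(\sigma+\mathcal E)$. For large $C_1$ and small $a_0$, it follows that $\mathcal E-C_1\sigma^2$ is decreasing wherever it vanishes. Since $\mathcal E(0)=0$, we get $\|v\|_{H^2}\le C\sigma$.

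Differentiating $\mathcal L_{U_1}Z=0$ in $x$ and pairing with $Z$ gives $\int f''(U_1)U_1'Z^2dx=0$. The term in $a^2$ therefore does not move the LS at leading order. Projection and Lemma 1 yield

$$\dot d=-\epsilon(M_1^{-1}+M_2^{-1})Q(d)+O(\varsigma),\qquad\dot a=ba^2+\epsilon g(d)+O(\varsigma),\tag{25}$$

where $g=p_0+p_1\mu+G/\epsilon$ and $\varsigma=(|a|+\epsilon|\log\epsilon|)(\epsilon+a^2)$.

On $d\ge\ell^\epsilon-1$ the function $g$ is bounded and Lipschitz, uniformly in $\epsilon$. Fix $H\ge1$ with $bH^2\ge4\sup|g|+1$. Then $\dot a>0$ at $a=-H\sqrt\epsilon$, so $a$ never falls below this value.

While $|a|\le H\sqrt\epsilon$ we have $\varsigma=O(\epsilon^{3/2})$. By (6), $d$ then stays within $C\sqrt\epsilon$ of $[\ell^\epsilon,d(0)]$. If this bound on $a$ persists, $d$ eventually stays within $C\sqrt\epsilon$ of $\ell^\epsilon$.

In case (a), $\dot a<0$ at $a=0$. Thus $-H\sqrt\epsilon\le a\le0$ for all time, which proves the claim.

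In case (b), suppose that $a<H\sqrt\epsilon$ for all time. Then $d$ passes within $C\sqrt\epsilon$ of the point where the maximum defining $\Gamma$ is attained. Since $|\dot d|\le C\epsilon$, we have $g\ge\eta/2$ for a further time $\kappa/\epsilon$. During it $a$ grows by at least $\kappa\eta/4$, a contradiction for small $\epsilon$.

Hence $a$ reaches $H\sqrt\epsilon$. From then on (25) gives $\dot a\ge ba^2/2$ and $|\dot d|\le C(\epsilon+a^3)$. The further change in $d$ is at most

$$C\int_{H\sqrt\epsilon}^{a_0}\frac{\epsilon+a^3}{a^2}\,da\le C(\sqrt\epsilon+a_0^2)<\tfrac12 .$$

The solution therefore stays in the working region until $a=a_0$. ∎

### B. Does the existence of a bound pair decide the outcome?

A pair prepared at $d(0)=\ell^\epsilon$ is tested only by $G(\ell^\epsilon)$. A pair starting from $d(0)\ge\ell^\epsilon+2\pi/\beta$ is tested by $G_{\max}=\max_{d\ge\ell^\epsilon}G>0$. These values differ on a nonempty open set of regular $\epsilon$ that is invariant under $\epsilon\to q\epsilon$.

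To prove this, recall that $Z$ and $U_1'$ have real-linearly independent tail amplitudes. So $G$ is a positive multiple of $F$ with its phase shifted by some $\psi\notin\pi\mathbb Z$. The phases $\beta d$ modulo $2\pi$ at which $F(d)=\max_{d'\ge d}F(d')$ form a proper closed arc. As $\epsilon$ varies between jumps, $\beta\ell^\epsilon$ sweeps out the interior of this arc. The corresponding arc for $G$ is its rotation by $\psi$, which cannot contain that whole interior.

For such $\epsilon$, choose $\mu$ with

$$-G_{\max}/\epsilon<p_0+p_1\mu<\min\{0,-G(\ell^\epsilon)/\epsilon\}.$$

The negative sign places the isolated LS on the subthreshold side of its saddle-node. Both bounds are unchanged by $\epsilon\to q\epsilon$, so Theorem 2 applies to $q^n\epsilon$ for all large $n$. The prepared pair then stays bound forever, while the colliding pair is pushed over the saddle-node.

Near a saddle-node the outcome therefore depends on the largest forcing met during the approach. This supplies a mechanism for exceptions of the kind reported in [5].

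## VIII. Conclusions

For weak symmetry breaking, the outcome of any number of collisions in Eq. (1) is determined by the quantities $M_j$, $P_j$ and $A_j^\pm$ of the isolated structures. The first two fix the clusters, their speeds and the load on each bond. The tail amplitudes convert the loads into spacings. Because no force overshoots its final load at leading order, each bond stops at its outermost equilibrium, and the history of the collisions survives only in the positions of the clusters. For two LSs this proves the selection expected in [5] and removes the need to fit the reduced model.

The results have three limitations. First, the existence and spectral properties of the isolated LSs are hypotheses. Second, we work on the line and do not estimate $\epsilon_0$. The simulations of [5] at $\epsilon=0.03$ show new extrema well inside the snaking region, so those collisions lie outside the range of Theorem 1. Third, Theorem 2 locates the onset of a change of structure but does not identify the state reached afterwards. That requires following the orbit that leaves the saddle-node in the variational problem.

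## References

[1] J. Burke and E. Knobloch, Phys. Rev. E **73**, 056211 (2006).

[2] J. Burke and E. Knobloch, Phys. Lett. A **360**, 681 (2007).

[3] S. M. Houghton and E. Knobloch, Phys. Rev. E **84**, 016204 (2011).

[4] E. Makrides and B. Sandstede, Physica D **268**, 59 (2014).

[5] M. Raja, A. van Kan, B. Foster and E. Knobloch, *Collisions of localized patterns in a nonvariational Swift-Hohenberg equation*, arXiv:2303.00798 (2023).

[6] P. Coullet, C. Elphick and D. Repaux, Phys. Rev. Lett. **58**, 431 (1987).

[7] C. Elphick, E. Meron and E. A. Spiegel, SIAM J. Appl. Math. **50**, 490 (1990).

[8] S.-I. Ei, J. Dynam. Differential Equations **14**, 85 (2002).

[9] S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[10] B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).

[11] A. Scheel and J. D. Wright, J. Differential Equations **245**, 59 (2008).

[12] J. D. Wright, J. Dynam. Differential Equations **21**, 315 (2009).

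[13] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).

[14] Y. Brenier and E. Grenier, SIAM J. Numer. Anal. **35**, 2317 (1998).

[15] A. Novick-Cohen and R. L. Pego, Trans. Amer. Math. Soc. **324**, 331 (1991).

[16] Y. Nishiura, T. Teramoto and K.-I. Ueda, *Arbitrarily weak head-on collision can induce annihilation: the role of hidden instabilities*, arXiv:2306.06421 (2023).
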